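\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{On approximating the bandwidth of $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. As $T$ ranges
over trees, the classes of $T$-graphs lead from interval graphs, where bandwidth can be computed in
polynomial time, to chordal graphs, where it is $\cNP$-hard to approximate within any constant.

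We determine the approximation threshold of bandwidth on every class of this hierarchy. Let $T$ be a
fixed tree with $\ell\geq 3$ leaves and let $\varepsilon>0$. We give a polynomial-time algorithm with
ratio $\lceil \ell/2\rceil+\varepsilon$ on $T$-graphs, and we prove that the ratio
$\lceil \ell/2\rceil-\varepsilon$ is impossible unless $\cP=\cNP$. The ratio obtained by Kratsch and
Stewart was $2\ell$. Our lower bound holds even when the input graph is itself a tree.

For an arbitrary connected graph $H$ with $\ell$ leaves and cyclomatic number $\gamma$, we determine
the threshold up to an absolute constant factor: it is $\Theta(\ell+\gamma)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{layout} of a graph $G$ is a bijection $f\colon V(G)\to\{1,\dots,|V(G)|\}$, and its
\emph{width} is the maximum of $|f(u)-f(v)|$ over all edges $uv$. The \emph{bandwidth} $\bw(G)$ is the
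least width of a layout. Computing it is a classical problem coming from sparse matrix computations.
We study this problem on geometric intersection graphs, and we first recall how it behaves on three
basic classes.

\emph{Interval graphs} are the intersection graphs of intervals of the real line. They are among the
few classes on which an optimal layout can be found in polynomial time, by a theorem of Kleitman and
Vohra~\cite{KV90}.

\emph{Circular-arc graphs} are the intersection graphs of arcs of a circle. Kratsch and
Stewart~\cite{KS02} gave a $2$-approximation algorithm for them, and every better ratio is
$\cNP$-hard~\cite{Ung98,DFU11}.

\emph{Chordal graphs} are the intersection graphs of subtrees of a tree~\cite{Gav74}. They admit a
polylogarithmic ratio~\cite{Gup01}. However, Dubey, Feige, and Unger~\cite{DFU11} proved that every
constant ratio is $\cNP$-hard already on caterpillars with long hairs.

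\subsection{\texorpdfstring{$H$}{H}-graphs}

Following Bir\'o, Hujter, and Tuza~\cite{BHT92}, we call $G$ an \emph{$H$-graph} if there are a
subdivision $H'$ of $H$ and connected subgraphs $H'_v$, for $v\in V(G)$, such that distinct $u$ and
$v$ are adjacent exactly when $H'_u$ and $H'_v$ intersect. A path as the \emph{host} $H$ gives interval
graphs, and a cycle gives circular-arc graphs. The trees with at most $\ell$ leaves give the chordal
graphs of \emph{leafage} at most $\ell$. We write $S_\ell$ for the star $K_{1,\ell}$.

\heading{Motivation.}
Chaplick, T\"opfer, Voborn\'ik, and Zeman~\cite{CTVZ21} proposed to use the host to understand problems
that are easy on interval graphs and hard on chordal graphs. For dominating set, they showed that
polynomial-time solvability extends to every fixed host, given a representation. Many other problems
behave in the same way~\cite{FGR20}. Recognition becomes hard once $H$ has two
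cycles~\cite{CTVZ21,ACD23}, but it too is polynomial for every fixed tree.

For bandwidth, the two ends of the hierarchy are far apart: an exact algorithm at one end and no
constant ratio at the other. In between, Kratsch and Stewart~\cite{KS02} obtained the ratio $2\ell$ for
leafage $\ell$. To our knowledge, this is the best ratio known for fixed $\ell$. We answer the
following question.

\begin{quote}
Let $T$ be a fixed tree. Within which ratios can the bandwidth of a $T$-graph be approximated in
polynomial time?
\end{quote}

\subsection{Our results}

Let $\tau(H)$ be the infimum of the ratios that polynomial-time algorithms achieve for bandwidth on
$H$-graphs. We call it the \emph{threshold} of $H$. Statements about $\tau$ assume $\cP\neq\cNP$.
Table~\ref{tab:results} gives an overview.

\begin{itemize}
\item \emph{Hardness.}
In Section~\ref{sec:hard}, we rule out every constant ratio below $\lceil\ell/2\rceil$ on
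$S_\ell$-graphs (Theorem~\ref{thm:hard}). In particular, a single branching point raises the threshold
from $1$ to at least~$2$.

\item \emph{Algorithm.}
In Section~\ref{sec:alg}, we find a layout of width at most $\lceil\ell/2\rceil(\bw(G)+2)$ for every
chordal graph $G$ of leafage at most $\ell$ (Theorem~\ref{thm:alg}). Together, the two theorems give our
main result (Corollary~\ref{cor:main}):
\[
\tau(T)=\lceil\ell/2\rceil\qquad\text{for every tree $T$ with $\ell\geq2$ leaves.}
\]

\item \emph{Hosts with cycles.}
In Section~\ref{sec:cycles}, we show that $\tau(H)=\Theta(\ell+\gamma)$ for every connected host with
$\ell$ leaves and cyclomatic number $\gamma$ (Theorem~\ref{thm:general}). Here we do not obtain the exact
value.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Host $H$ & Lower bound & Upper bound & Reference\\
\hline
path & $1$ & $1$ & \cite{KV90}\\
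cycle & $2$ & $2$ & \cite{DFU11,KS02}\\
tree & $\lceil\ell/2\rceil$ & $\lceil\ell/2\rceil$ & Corollary~\ref{cor:main}\\
connected graph & $\lceil\ell/2\rceil+\gamma$ & $16(\ell+2\gamma)$ & Theorem~\ref{thm:general}\\
\hline
\end{tabular}
\caption{Bounds on the threshold $\tau(H)$.}
\label{tab:results}
\end{table}

\heading{Related techniques.}
Reductions in which heavy parts of a path must be fitted into holes go back to Monien~\cite{Mon86}.
Keys, keyholes, and the recursive amplification of a gap appear in~\cite{Ung98,DFU11}, and self-similar
trees of large bandwidth appear in~\cite{CS89}. Unger~\cite{Ung98} also announced specially constructed
classes with nearly matching bounds. We use these ideas. The additional difficulty is that each level of
our recursion may add only one branch to the host. The passage from coloring to packing follows Chekuri
and Khanna~\cite{CK04}. Like the algorithm of~\cite{KS02}, ours reduces the problem to interval graphs.
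Its constant comes from a theorem of Ando, Kaneko, and Gervacio~\cite{AKG96}, which we apply to the host.

\heading{Open problems.}
The remaining questions are stated at the ends of Sections~\ref{sec:alg} and~\ref{sec:cycles}.

\section{Preliminaries}

Hosts are connected multigraphs with at least one edge, and their vertices are called \emph{nodes}. If
$H_1$ is a minor of a subdivision of $H_2$, then every $H_1$-graph is an $H_2$-graph~\cite{CTVZ21}.
Intervals are closed unless stated otherwise. We use the following known results.

\begin{lemma}[Ando, Kaneko, and Gervacio~\cite{AKG96}]\label{lem:akg}
A tree with $\ell\geq2$ leaves has bandwidth at most $\lceil\ell/2\rceil$.
\end{lemma}

\begin{lemma}[Kleitman and Vohra~\cite{KV90}]\label{lem:kv}
An optimal layout of an interval graph can be found in polynomial time.
\end{lemma}

\begin{lemma}[Saxe~\cite{Sax80}]\label{lem:saxe}
For fixed $b$, one can find in polynomial time a layout of width at most $b$ of a given graph, or report
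that there is none.
\end{lemma}

\begin{lemma}[Zuckerman~\cite{Zuc07}]\label{lem:zuc}
For every $\eta>0$, it is $\cNP$-hard to approximate the chromatic number of an $N$-vertex graph within
the factor $N^{1-\eta}$.
\end{lemma}

We also need Hall's theorem in the following form.

\begin{lemma}\label{lem:hall}
Let $(I_v)_{v\in U}$ be a finite family of bounded intervals. Let $\sigma$ be a finite measure on
$\mathbb R$ with $\sigma(I)\geq|\{v:I_v\subseteq I\}|$ for every interval $I$. Then there are probability
measures $\mu_v$ on $I_v$ with $\sum_v\mu_v\leq\sigma$. If $\sigma$ counts the members of a finite
multiset of points, then we can assign to each $v$ its own member lying in $I_v$.
\end{lemma}

\begin{proof}
The union of a subfamily is a disjoint union of intervals, so its measure is at least the size of the
subfamily. The endpoints cut the line into finitely many points and open intervals. Apply the max-flow
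min-cut theorem to $U$ and these cells. The second statement follows from integrality.
\end{proof}

\section{Approximation is hard below \texorpdfstring{$\lceil\ell/2\rceil$}{half the number of leaves}}
\label{sec:hard}

Our instances consist of $\ell$ long paths leaving a common center, where some path vertices carry many
pendant vertices. In every layout, $\lceil\ell/2\rceil$ of the paths extend far in the same direction. For
a positive instance, the paths can be arranged so that their heavy parts avoid each other. For a negative
instance, all paths going in one direction are heavy at a common place. We first express this in terms of
words.

\subsection{Words and walks}

Fix integers $C\geq2$ and $\lambda\geq1$. Words are over $\{0,1\}$, and a \emph{factor} is a contiguous
subword. A \emph{walk} along a word places each letter at a real point so that consecutive letters are at
distance at most $1$. The \emph{span} of a factor is the convex hull of its points, and the factor
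\emph{covers} the intervals contained in its span. A walk is \emph{sparse} if at most $Ct$ of its ones lie
in any interval of length $t\geq1$. Several walks \emph{collide} if there is an interval of length $\lambda$
which, in each of them, is covered by a factor consisting of ones.

A tuple $(w_1,\dots,w_d)$ of nonempty words is
\begin{itemize}
\item \emph{$\delta$-dense} if every $w_i$ has at least $\delta\max_j|w_j|$ ones;
\item \emph{separable} if, for some $M$, there are walks along $w_1,\dots,w_d$ in $\{1,\dots,M\}$, each
starting at $1$ and ending at $M$, such that at most one of all their ones lies at each point;
\item \emph{$\Lambda$-entangled} if any $d$ sparse walks, the $i$-th along a factor of a power of $w_i$,
collide whenever they cover a common interval of length $\Lambda$.
\end{itemize}
A componentwise concatenation of separable tuples is separable.

We reduce from a gap version of coloring. Let $F$ be a graph with $N$ vertices, let $1\leq B\leq N$, and let
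$\kappa\geq2$. The pair $(F,B)$ is \emph{$\kappa$-resistant} if every coloring of $V(F)$ with at most
$\kappa B$ colors has a monochromatic clique of size $\kappa$. This property becomes stronger as $\kappa$
grows.

\begin{lemma}\label{lem:source}
Let $\kappa\geq2$ be fixed. Unless $\cP=\cNP$, no polynomial-time algorithm accepts all pairs with
$\chi(F)\leq B$ and rejects all $\kappa$-resistant pairs.
\end{lemma}

\begin{proof}
By the standard Ramsey bound, a $K_\kappa$-free graph with $N'$ vertices has an independent set of size
$\Omega(N'^{1/\kappa})$. Hence it can be colored with $O(N'^{1-1/\kappa})$ colors. The least accepted $B$
would therefore satisfy $B\leq\chi(F)=O(BN^{1-1/\kappa})$, contrary to Lemma~\ref{lem:zuc}.
\end{proof}

\subsection{Constructing entangled words}

\begin{lemma}\label{lem:words}
For all fixed $C$, $\lambda$, and $d\geq1$, there are constants $\delta>0$ and $\kappa\geq2$ with the following
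property. From $(F,B)$ we can compute in polynomial time a $\delta$-dense tuple of $d$ words and a
polynomially bounded integer $\Lambda\geq1$ such that
\begin{itemize}
\item[(i)] if $\chi(F)\leq B$, then the tuple is separable, and
\item[(ii)] if $(F,B)$ is $\kappa$-resistant, then the tuple is $\Lambda$-entangled.
\end{itemize}
\end{lemma}

\begin{proof}
For $d=1$, take $w_1=1$, $\delta=1$, $\kappa=2$, and $\Lambda=\lambda$. Suppose that we have
$(w_1,\dots,w_d)$ with parameters $\delta,\kappa,\Lambda$. We construct $d+1$ words with parameters
$\delta',\kappa',\Lambda'$ in Part~1, and we verify (i) and (ii) in Parts~2 and~3.

\heading{Part 1: the construction.}
Define the constants
\[
A=\lceil dC/\delta\rceil,\qquad \Gamma=6A,\qquad R=40A^2,\qquad
\kappa'=\max\{\kappa,\,2\Gamma^2R^2+1\}.
\]
Let $\mathcal Q$ be the set of cliques of $F$ of size $\kappa'$. We need sets
$\Sigma_Q\subseteq\{1,\dots,D\}$, for $Q\in\mathcal Q$, such that $D=O(\log(N+1))$, each set contains $1$, and
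no set is contained in the union of at most $\Gamma$ others.

Such sets come from a code in the usual way~\cite{KS64}. Let $g=4^\Gamma$ and
$h=\lceil\log_2(|\mathcal Q|+2)\rceil$. A vector of $\{1,\dots,g\}^h$ agrees in at least $h/\Gamma$
coordinates with at most $2^hg^{h-h/\Gamma}=g^h/2^h$ vectors. So a greedy search, in polynomial time, finds
$|\mathcal Q|$ vectors that pairwise agree in fewer than $h/\Gamma$ coordinates. Represent a vector $x$ by the
set of pairs $(i,x_i)$, number the $gh$ possible pairs by $2,\dots,D$, and add $1$ to each set.

Put $r=\Lambda+2$ and $u=r\max_i|w_i|$. We describe a string $X$ over $\{\#,\circ\}$ and a string $Y$ over
$\{\mathbf0,\mathbf1\}$. Their symbols are called \emph{units}, and the unit $\#$ is a \emph{brick}. For
$i\leq d$, the new word $w'_i$ arises from $X$ by the substitution $\#\mapsto w_i^r$, $\circ\mapsto0^u$. The word
$w'_{d+1}$ arises from $Y$ by $\mathbf0\mapsto0^u$, $\mathbf1\mapsto1^u$. Thus every unit has at most $u$
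letters, and every brick has at least $\delta u$ ones.

For $0\leq j\leq D$, let
\[
a_j=R^{2j},\qquad \mathsf h_j=\circ^{a_j}\#^{Ra_j},\qquad
\mathsf t_j=\mathbf1^{a_j}\mathbf0^{Ra_j}.
\]
The first $a_j$ units of $\mathsf h_j$ form a \emph{hole of rank $j$}, and those of $\mathsf t_j$ form a
\emph{tooth of rank $j$}. Put $s_1=R^{3D+1}$, $s_2=2s_1(|\mathcal Q|+1)$, and $Z=2Bs_2$.
\begin{itemize}
\item The \emph{lock} of $Q$ consists of $R^{3(D-j)}$ copies of $\mathsf h_j$ for each $j\in\Sigma_Q$, padded
with bricks to length $2s_1$. Its holes of rank $j$ have $R^{3D-j}$ units in total. Before padding, its length
is at most $(R+1)R^{3D}/(R-1)\leq s_1$.
\item The \emph{key} of $Q$ arises from its lock by $\circ\mapsto\mathbf1$, $\#\mapsto\mathbf0$. Since
$1\in\Sigma_Q$, it has at least $s_1/R^2$ units $\mathbf1$.
\item A \emph{door} consists of one copy of every lock, padded with bricks to length $2s_2$.
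\item The \emph{ring} of $v\in V(F)$ arises from a door by replacing the lock of every $Q\ni v$ by its key, and
all other units by $\mathbf0$.
\item The \emph{chain} consists of the $N$ rings, with $\mathbf0^Z$ inserted at both ends and between
consecutive rings. Let $s_3\geq Z$ be its length.
\end{itemize}
The string $X$ consists of $B$ doors followed by $\mathsf h_0^{s_3}$. The string $Y$ consists of the chain
followed by $\mathsf t_0^{s_3}$.

Both strings have at most $P=(R+2)s_3$ units. This is polynomial because $R$ is constant and $D$ is
logarithmic. As $\delta R\geq1$, the final parts give every new word at least $s_3u$ ones. We may thus take
$\delta'=1/(R+2)$. We set $\Lambda'=20Pu$.

\heading{Part 2: $F$ has a proper coloring with $B$ colors.}
By induction, the tuple of words forming a brick is separable. Give the units of $X$ consecutive blocks of
integers, starting at $1$. A brick gets a block of at most $u$ integers on which we use separating walks. A
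unit $\circ$ gets exactly $u$ integers. This defines the first $d$ walks.

For the last walk, align the ring of $v$, unit by unit, with the door whose number is the color of $v$. Also
align $\mathsf t_0^{s_3}$ with $\mathsf h_0^{s_3}$. Every aligned unit traverses its block from left to right.
A unit $\mathbf1$ is aligned with a unit $\circ$ and visits each point of the block once, while a unit
$\mathbf0$ may repeat points. The doors occupy at most $Zu$ integers, so each string $\mathbf0^Z$ has enough
letters to make the required connection. Vertices of the same color lie in no common clique, so no copy of a
lock receives two keys. Hence the new tuple is separable.

\heading{Part 3: $(F,B)$ is $\kappa'$-resistant.}
By induction, the old tuple is $\Lambda$-entangled. Suppose that $d+1$ sparse walks along factors of powers of
the new words cover an interval of length $\Lambda'$ and do not collide.

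Divide all coordinates by $u$, and translate them so that this interval is $[-10P,10P]$. A factor of $t$ units
now has a span of length less than $t$. Shorten each walk to a minimal factor covering the interval. An
incomplete copy of $X$ or $Y$ contains an end of its walk, so it avoids $[-9P,9P]$. Fix a copy of the chain
lying in $[-2P,2P]$; every copy of $X$ considered below is then complete. Teeth, keys, and rings always belong to
this chain. Bricks, holes, locks, and doors may belong to any of the first $d$ walks. Two objects \emph{meet} if
their spans intersect.

Sparseness gives the first of the following facts, and the second follows from it.
\begin{itemize}
\item[(a)] An interval of length $t\geq1$ contains at most $At$ entire bricks and at most $At$ entire units
$\mathbf1$.
\item[(b)] Consider factors with no common letters, each having at most $2s$ units and at least $s$ bricks. At
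most $\Gamma$ of them meet a given interval of length $2s$, since these all lie in an interval of length $6s$.
\end{itemize}
Fact (b) applies to locks with $s=s_1$, to doors with $s=s_2$, and to copies of $X$ with $s=Rs_3$.

\begin{claim}\label{cl:hole}
Every interval $J$ of length $1$ in the span of a tooth contains a letter of a hole.
\end{claim}

\begin{proof}
In the original coordinates, $J$ has length $u\geq\Lambda+2$. Each of the first $d$ walks has a minimal factor
covering the central subinterval of $J$ of length $\Lambda$, and this factor lies in $J$. If the claim fails, it
uses only letters of bricks, so it is a factor of a power of the corresponding $w_i$. These $d$ factors collide on
a subinterval of $J$. The tooth covers that subinterval, so all $d+1$ walks collide, a contradiction.
\end{proof}

\begin{claim}\label{cl:tooth}
Every tooth of rank $j\geq1$ meets a hole of rank at least $j$.
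\end{claim}

\begin{proof}
Let $t$ be the length of its span. By (a), we have $a_j\leq A\max\{t,1\}$. Since $a_j>A$, this gives
$t\geq a_j/A\geq Ra_{j-1}\geq R$. Suppose that all holes meeting the tooth have smaller rank, and let $z$ be their
total number of units. The copies of the strings $\mathsf h_i$ containing them have at most $2t$ units each. So they
lie in an interval of length $5t$, and (a) gives $Rz\leq5At$.

A hole of rank $i$ meets $[x,x+1]$ only for $x$ in a set of measure at most $a_i+1\leq2a_i$. By
Claim~\ref{cl:hole}, we obtain $t-1\leq2z\leq10At/R\leq t/4$. This contradicts $t\geq R$.
\end{proof}

\begin{claim}\label{cl:key}
Every key of a clique $Q$ meets a copy of the lock of $Q$.
\end{claim}

\begin{proof}
By (b), the key meets at most $\Gamma$ locks. If none is a lock of $Q$, then some $j\in\Sigma_Q$ is not the rank of
any hole in these locks. All holes of positive rank lie in locks. So, by Claim~\ref{cl:tooth}, every tooth of rank
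$j$ of the key meets a hole of some rank $i>j$ in one of these locks. The teeth of rank $j$ meeting one such hole lie
in an interval of length $3a_i$, and by (a) they have at most $3Aa_i$ units. Therefore,
\[
R^{3D-j}\leq3A\Gamma\sum_{i=j+1}^{D}R^{3D-i}\leq\frac{18A^2}{R-1}\,R^{3D-j}<R^{3D-j},
\]
a contradiction.
\end{proof}

We now color $F$. Partition the line into half-open cells of length $2s_2$. If $v$ lies in a clique of $\mathcal Q$,
its color is the cell containing the leftmost point of its ring. All remaining vertices get one additional color.

By (b), the chain meets at most $\Gamma$ copies of $X$, and hence at most $\Gamma B$ doors. By Claim~\ref{cl:key},
every ring containing a key meets one of these doors. The rings meeting one door have their leftmost points in at
most three cells. So we use at most $3\Gamma B+1\leq\kappa'B$ colors, and some $Q\in\mathcal Q$ is monochromatic.

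The rings of the vertices of $Q$ contain $\kappa'$ keys of $Q$, all lying in an interval of length $4s_2$. This
interval meets at most $2\Gamma$ doors, and hence at most $2\Gamma$ locks of $Q$. The keys meeting one lock lie in an
interval of length $6s_1$. Each has at least $s_1/R^2$ units $\mathbf1$, so by (a) there are at most $\Gamma R^2$ of
them. Claim~\ref{cl:key} now gives $\kappa'\leq2\Gamma^2R^2$, contrary to the choice of $\kappa'$.
\end{proof}

\subsection{From words to \texorpdfstring{$S_\ell$}{star}-graphs}

\begin{theorem}\label{thm:hard}
Let $\ell\geq3$ and $\varepsilon>0$ be fixed. Unless $\cP=\cNP$, the bandwidth of $S_\ell$-graphs cannot be
approximated within $\lceil\ell/2\rceil-\varepsilon$ in polynomial time. This holds even for trees given with an
$S_\ell$-representation.
\end{theorem}

\begin{proof}
Put $c=\lceil\ell/2\rceil$ and $C=3c$. Choose $\lambda$ such that
\begin{equation}\label{eq:gap}
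(c-\varepsilon)\Bigl(1+\frac1\lambda\Bigr)<c\,\frac{\lambda-1}{\lambda+2}.
\end{equation}
Apply Lemma~\ref{lem:words} to $(F,B)$ with $d=\ell$, and let $r=2C(\Lambda+1)$. Take a center $z$ and, for each
$i$, a path whose vertices are the letters of $w_i^r$. Join $z$ to the first vertex of each path. Let $n_0$ be the
number of vertices so far, and put $q=\lambda n_0$. We obtain the tree $G$ by attaching $q$ pendant vertices to every
letter $1$.

The tree $G$ is an $S_\ell$-graph. Represent $z$ by a small star around the branching point, and each path by
consecutive subpaths of its own branch. Represent the pendant vertices by distinct inner nodes of the subpaths of
their neighbors.

Suppose that $\chi(F)\leq B$. Take separating walks for $(w_1^r,\dots,w_\ell^r)$. List $z$ first. Then, for each
integer in turn, list the letters lying there, followed by their pendant vertices. Each integer contributes at most
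$q$ pendant vertices, and an edge passes over the pendant vertices of at most one integer. Hence
$\bw(G)\leq q+n_0=(1+1/\lambda)q$.

Suppose now that $(F,B)$ is $\kappa$-resistant. We show that $\bw(G)\geq cq(\lambda-1)/(\lambda+2)$. It suffices to
consider a layout of width $b<cq$. Translate $z$ to $0$ and divide the positions by $b$. The paths become walks
starting in $[-1,1]$. If an interval of length $t$ contains $h$ ones of these walks, then counting their pendant
vertices gives
\begin{equation}\label{eq:load}
hq\leq(t+2)b+1.
\end{equation}
For $t\geq1$ this implies $h\leq3ct$, so the walks are sparse.

Each walk has at least $r$ ones, so its span has length at least $2\Lambda+2$. It therefore covers $[1,\Lambda+1]$
or $[-\Lambda-1,-1]$, and some $c$ walks cover the same one of these intervals. Replace each of the other walks by a
walk with all steps $+1$, along a long power of its word, that covers this interval. Such walks are sparse. Since the
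tuple is $\Lambda$-entangled, all $\ell$ walks collide. In particular, there is an interval of length $\lambda$ in which
each of the $c$ original walks has at least $\lambda$ ones. By~\eqref{eq:load},
\[
b\geq\frac{c\lambda q-1}{\lambda+2}\geq cq\,\frac{\lambda-1}{\lambda+2}.
\]
By~\eqref{eq:gap}, an algorithm with ratio $c-\varepsilon$ distinguishes the two cases. The theorem follows from
Lemma~\ref{lem:source}.
\end{proof}

\section{A matching algorithm for \texorpdfstring{$T$}{T}-graphs}
\label{sec:alg}

In this section, $\ell\geq2$ is fixed, $c=\lceil\ell/2\rceil$, and $G$ is an $n$-vertex chordal graph of leafage at
most $\ell$. We put $K=\bw(G)+1$, so every clique has at most $K$ vertices. The algorithm will try all possible values
of $K$.

\paragraph{General idea.}
We use a layout of the subdivided host to map it to the line, and from this map we compute an interval supergraph
$\widehat G$ of $G$. The output is an optimal layout of $\widehat G$. To bound its width, we cover the host twice by
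leaf-to-leaf paths. Each path proposes positions for the vertices that it meets. We then show that the proposals can be
reconciled without increasing the load of any interval of length $2K$.

\paragraph{Remark on representations.}
A clique tree of $G$ with at most $\ell$ leaves can be found in polynomial time~\cite{HS09}. Let $V_x$ be the clique at
the node $x$. Attach a new node with the empty set to each leaf, or two such nodes if the tree has only one node.
Subdivide each edge $xy$ so that the vertices of $V_x\setminus V_y$ disappear one by one, and then those of
$V_y\setminus V_x$ appear one by one. We obtain a representation $(T'_v)_{v\in V(G)}$ on a tree $T'$ of polynomial size
with at most $\ell$ leaves. The sets $V_x=\{v:x\in T'_v\}$ are empty at the leaves, and the sets of adjacent nodes differ
in exactly one vertex.

Let $N(x,y)$ be the number of vertices whose subtrees meet the path $P_{[x,y]}$ from $x$ to $y$. Each such subtree meets
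it in a subpath. Counting the two ends of these subpaths gives
\begin{equation}\label{eq:count}
2N(x,y)=\dist_{T'}(x,y)+|V_x|+|V_y|.
\end{equation}

\subsection{The interval supergraph}

\paragraph{Step 1 (mapping the host to the line).}
By Lemmas~\ref{lem:akg} and~\ref{lem:saxe}, we can find a layout $\pi$ of $T'$ of width at most $c$. Regard the edges of
$T'$ as segments of length $1$. Put $\varphi(x)=\pi(x)/c$ for every node $x$, and extend $\varphi$ linearly to the edges.
This map is $1$-Lipschitz.

Let $\nu$ be the measure on $\mathbb R$ for which $\nu(W)$ is the total length of $\varphi^{-1}(W)$. Root $T'$ and charge
each edge to its child node. If the image of an edge meets an interval $W$, then this node is mapped within distance $1$
of $W$. The nodes are mapped to distinct multiples of $1/c$, so
\begin{equation}\label{eq:nu}
\nu(W)\leq2c(K+1)+1\qquad\text{for every interval $W$ of length $2K$.}
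\end{equation}

\paragraph{Step 2 (a distance on the nodes).}
Join distinct nodes $x,y$ with $V_x\cap V_y\neq\emptyset$ by an auxiliary edge of length $2(K-|V_x\cap V_y|)\geq0$. Let
$\rho(x,y)\in[0,\infty]$ be the distance in this auxiliary graph. The next lemma refines the usual local density bound
on bandwidth.

\begin{lemma}\label{lem:density}
For all nodes $x,y$, we have $2N(x,y)\leq\rho(x,y)+2K$.
\end{lemma}

\begin{proof}
This is clear if $x=y$ or $\rho(x,y)=\infty$. Otherwise, let $x=z_0,\dots,z_r=y$ be a shortest auxiliary path, and put
$C_i=V_{z_{i-1}}\cap V_{z_i}$. Fix an optimal layout $f$ of $G$. Let $U_i$ be the set of integers within distance $K-1$ of
every point of $f(C_i)$. Then $|U_i|\leq2K-|C_i|$.

A subtree meeting $P_{[x,y]}$ meets some $P_{[z_{i-1},z_i]}$. Its vertex is then equal or adjacent to every vertex of
$C_i$, so its position lies in $U_i$. Moreover, $C_i\cup C_{i+1}\subseteq V_{z_i}$ is a clique. Its positions lie in a
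block of $K$ consecutive integers, and this block is contained in $U_i\cap U_{i+1}$. Hence
\[
N(x,y)\leq|U_1\cup\dots\cup U_r|\leq K+\sum_{i=1}^r(K-|C_i|)=K+\tfrac12\rho(x,y).\qedhere
\]
\end{proof}

\paragraph{Step 3 (windows).}
Using the standard formula for a Lipschitz envelope, define
\[
a(x)=\max_{y\in V(T')}\bigl(\varphi(y)+|V_y|-K-\rho(x,y)\bigr),\qquad W_x=[a(x)-K,\,a(x)+K].
\]
We call $W_x$ the \emph{window} of $x$.

\begin{lemma}\label{lem:windows}
The windows have the following properties.
\begin{itemize}
\item[(i)] $W_x$ contains $[\varphi(x)-|V_x|,\ \varphi(x)+|V_x|]$.
\item[(ii)] If $V_x\cap V_y\neq\emptyset$, then $W_x\cap W_y$ has length at least $2|V_x\cap V_y|$.
\end{itemize}
\end{lemma}

\begin{proof}
The choice $y=x$ gives $a(x)+K\geq\varphi(x)+|V_x|$. By~\eqref{eq:count} and Lemma~\ref{lem:density}, every $y$ satisfies
\[
\varphi(y)-\varphi(x)+|V_x|+|V_y|\leq2N(x,y)\leq\rho(x,y)+2K.
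\]
So $a(x)-K\leq\varphi(x)-|V_x|$, which proves (i). For (ii), the triangle inequality gives
$|a(x)-a(y)|\leq\rho(x,y)\leq2K-2|V_x\cap V_y|$.
\end{proof}

For $v\in V(G)$, let $A_v$ be the convex hull of the points $a(x)$, and let $I_v$ be the intersection of the windows $W_x$,
where $x$ ranges over the nodes of $T'_v$. Thus $I_v=[\max A_v-K,\ \min A_v+K]$, and this interval has length at least $2$ by
Lemma~\ref{lem:windows}(ii). We define $\widehat G$ as the intersection graph of the intervals $A_v$. Adjacent vertices of $G$
share a node, so $G$ is a spanning subgraph of $\widehat G$.

\subsection{Placing the vertices of one path}

Let $Q$ be a path between two leaves of $T'$, and let $\nu_Q(W)$ be the length of $Q\cap\varphi^{-1}(W)$. If $T'_v$ meets $Q$,
let $I_v^Q\supseteq I_v$ be the intersection of the windows of the nodes of $Q\cap T'_v$. The following lemma holds however
often $\varphi$ folds the path.

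\begin{lemma}\label{lem:path}
There are probability measures $\mu_v^Q$ on $I_v^Q$, one for each $v$ such that $T'_v$ meets $Q$, with
$\sum_v\mu_v^Q\leq\frac12\nu_Q$.
\end{lemma}

\begin{proof}
Identify $Q$ with a real interval whose integer points are its nodes. For a node $i$, put
\[
J_i=[l_i,r_i]=[\,i-|V_i|,\ i+|V_i|\,].
\]
The size of $V_i$ is zero at both ends of $Q$ and changes by one at each step. Hence $J_i\subseteq Q$, and $l_i$ and $r_i$ are
nondecreasing in $i$. By Lemma~\ref{lem:windows}(i), we have $\varphi(J_i)\subseteq W_i$. By~\eqref{eq:count}, we have
$2N(j,i)=r_i-l_j$ whenever $j\leq i$.

Let $I=[s,t]$ and $U=\{v:I_v^Q\subseteq I\}$. By Lemma~\ref{lem:hall}, it suffices to prove $2|U|\leq\nu_Q(I)$. We may assume
that $U$ is nonempty, so $s<t$. To each $v\in U$ we assign a component $[\alpha,\beta]$ of $Q\cap\varphi^{-1}(I)$ and nodes
$i_v\leq j_v$ of $Q\cap T'_v$ such that
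\begin{equation}\label{eq:assign}
r_{i_v}\leq\beta\qquad\text{and}\qquad l_{j_v}\geq\alpha.
\end{equation}

\emph{Case 1: $\varphi(J_i)\subseteq I$ for some node $i$ of $Q\cap T'_v$.} Take $i_v=j_v=i$ and the component containing $J_i$.

\emph{Case 2: there is no such node.} Since $I_v^Q\subseteq I$, there are nodes $g,h$ of $Q\cap T'_v$ with
$W_g\subseteq[s,\infty)$ and $W_h\subseteq(-\infty,t]$. So $\varphi\geq s$ on $J_g$, and $\varphi(p)>t$ for some $p\in J_g$.
Similarly, $\varphi\leq t$ on $J_h$, and $\varphi(p')<s$ for some $p'\in J_h$. In particular, $g\neq h$.

Suppose that $g<h$. As $p'\notin J_g$ and $p'\geq l_g$, we have $p'>r_g$. Put
\[
\beta=\inf\{z\in Q:z\geq r_g,\ \varphi(z)<s\},\qquad
\alpha=\sup\{z\in Q:z\leq\beta,\ \varphi(z)>t\}.
\]
Then $r_g\leq\beta\leq p'$, $\alpha\geq p$, and $\varphi\geq s$ on $[p,\beta]$. Thus $[\alpha,\beta]$ is a component with
$\varphi(\alpha)=t$ and $\varphi(\beta)=s$. A point $z\leq\beta$ with $\varphi(z)>t$ lies outside $J_h$ and to the left of
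$p'\in J_h$, so $\alpha\leq l_h$. We take $i_v=g$ and $j_v=h$. If $h<g$, the symmetric argument gives a component with
$\varphi(\alpha)=s$ and $\varphi(\beta)=t$, and we take $i_v=h$ and $j_v=g$.

Now fix a component $[\alpha,\beta]$ such that the set $U'$ of vertices assigned to it is nonempty. Let $i=\max_{v\in U'}i_v$
and $j=\min_{v\in U'}j_v$. If $j\leq i$, then the subtree of every $v\in U'$ meets $[j,i]$. By~\eqref{eq:assign},
\[
2|U'|\leq2N(j,i)=r_i-l_j\leq\beta-\alpha.
\]
If $i<j$, then $i_v\leq i<j\leq j_v$ for all $v\in U'$. So $U'\subseteq V_i\cap V_j$, and all these vertices were assigned in
Case~2. The order of their nodes $g$ and $h$ is the same, since it is determined by $\varphi(\alpha)$. Consequently, one of
$W_i,W_j$ lies in $[s,\infty)$ and the other in $(-\infty,t]$. Lemma~\ref{lem:windows}(ii) and the Lipschitz property give
\[
2|U'|\leq2|V_i\cap V_j|\leq t-s=|\varphi(\alpha)-\varphi(\beta)|\leq\beta-\alpha.
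\]
Summing over the components completes the proof.
\end{proof}

\subsection{Combining the paths}

Draw $T'$ in the plane and walk once around it. The leaves cut this closed walk into paths $Q_1,\dots,Q_r$. Every edge lies on
exactly two of them, so $\sum_i\nu_{Q_i}=2\nu$ and every node lies on at least two. If $T'$ is a path, we count it twice.

A vertex $v$ may receive several proposals, none of which has to lie in $I_v$. We choose a point of $I_v$ that can always be
charged to two of them.

\begin{lemma}\label{lem:combine}
There are probability measures $\mu_v$ on $I_v$, for $v\in V(G)$, such that $\sum_v\mu_v(W)\leq\frac12\nu(W)$ for every interval
$W$ of length $2K$.
\end{lemma}

\begin{proof}
Fix $v$, and list the $h\geq2$ paths meeting $T'_v$ in their cyclic order. We construct $\mu_v$ such that
\begin{equation}\label{eq:half}
\mu_v(W)\leq\frac12\sum_Q\mu_v^Q(W)
\end{equation}
for every $W$ of length $2K$, where $Q$ ranges over this list. Summing over $v$ and using Lemma~\ref{lem:path} then gives
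$\sum_v\mu_v(W)\leq\frac14\sum_i\nu_{Q_i}(W)=\frac12\nu(W)$.

If $h=2$, both paths contain all nodes of $T'_v$. Both measures are then supported on $I_v$, and we take their average.

Let $h\geq3$. Draw independent points $p_1,\dots,p_h$ from the $h$ measures. The subtree $T'_v$ contains no leaf of $T'$. Whenever
the closed walk leaves $T'_v$ through an edge, it next enters $T'_v$ through the same edge. Hence cyclically consecutive paths of our
list share a node of $T'_v$. Their points lie in a common window, so they are at distance at most $2K$.

Let $p^-\leq p^+$ be the second smallest and the second largest of the points, counted with multiplicity. A node of $T'_v$ maximizing
$a$ lies on two paths, so $p^+\geq\min I_v$. Similarly, $p^-\leq\max I_v$. Therefore,
\[
p=\max\{p^-,\min I_v\}\in I_v\cap[p^-,p^+].
\]
Let $\mu_v$ be the distribution of $p$.

Suppose that an interval $W$ of length $2K$ contains $p$. We claim that it contains at least two of the $p_i$. If no $p_i$ lies to
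the left of $W$, then the two smallest lie in $W$. The same argument applies on the right. Otherwise, there are points strictly on both
sides of $W$. Consecutive points cannot jump over $W$, so each of the two arcs of the cyclic list between these points has a member in
$W$. This proves the claim, and taking expectations gives~\eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:round}
We have $\bw(\widehat G)\leq c(K+1)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_v\mu_v$. For $j=1,\dots,n$, let $t_j$ be the least $t$ with $\sigma((-\infty,t])\geq j$. An interval $I$ contains at
least $\lfloor\sigma(I)\rfloor$ and at most $\sigma(I)+1$ of these points, counted with multiplicity. Also,
$\sigma(I)\geq|\{v:I_v\subseteq I\}|$. By Lemma~\ref{lem:hall}, we can assign the points bijectively to the vertices so that the point of
$v$ lies in $I_v$. Order the vertices by their points, breaking ties arbitrarily.

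If $uv\in E(\widehat G)$, choose $s\in A_u\cap A_v$. Both $I_u$ and $I_v$ lie in $W=[s-K,s+K]$. By~\eqref{eq:nu} and
Lemma~\ref{lem:combine}, we have $\sigma(W)\leq c(K+1)+\frac12$. So $W$ contains at most $c(K+1)+1$ of the points, and $u$ and $v$ are at
distance at most $c(K+1)$ in the order.
\end{proof}

\paragraph{Algorithm.}
The measures are used only in the analysis. The algorithm itself is as follows.
\begin{enumerate}
\item Compute $T'$ and $\varphi$.
\item For each $K$ from the clique number of $G$ to $n$, compute $\rho$, $a$, and $\widehat G$. Find an optimal layout of $\widehat G$
by Lemma~\ref{lem:kv}.
\item Return the layout that has the least width on $G$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Let $\ell\geq2$ be fixed. For a chordal graph $G$ of leafage at most $\ell$, a layout of width at most
$\lceil\ell/2\rceil(\bw(G)+2)$ can be found in polynomial time. For every fixed $\varepsilon>0$, the ratio
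$\lceil\ell/2\rceil+\varepsilon$ can be achieved in polynomial time.
\end{theorem}

\begin{proof}
All steps take polynomial time, and Lemma~\ref{lem:round} applies to the iteration with $K=\bw(G)+1$. For the second statement, use
Lemma~\ref{lem:saxe} to find an optimal layout if $\bw(G)\leq2c/\varepsilon$. Otherwise,
$c(\bw(G)+2)\leq(c+\varepsilon)\bw(G)$.
\end{proof}

\begin{corollary}\label{cor:main}
If $\cP\neq\cNP$, then $\tau(T)=\lceil\ell/2\rceil$ for every tree $T$ with $\ell\geq2$ leaves.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:alg}. For $\ell\geq3$, the star $S_\ell$ is a minor of $T$, so Theorem~\ref{thm:hard} gives the
lower bound.
\end{proof}

\begin{problem}
For $\ell\geq3$, can the ratio $\lceil\ell/2\rceil$ itself be achieved in polynomial time?
\end{problem}

\section{Hosts with cycles}
\label{sec:cycles}

Let $H$ have $\ell$ leaves and cyclomatic number $\gamma=|E(H)|-|V(H)|+1$. We show that the lower bound inherited from stars has the
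right order of magnitude. The upper bound uses breadth-first layers, a standard tool for bandwidth; see, e.g.,~\cite{KKM99}. It needs no
representation of the input.

\begin{theorem}\label{thm:general}
If $\cP\neq\cNP$, then $\lceil\ell/2\rceil+\gamma\leq\tau(H)\leq16(\ell+2\gamma)$.
\end{theorem}

\begin{proof}
Put $L=\ell+2\gamma\geq2$. Subdivide twice every edge outside a spanning tree of $H$, and delete its middle part. The result is a tree
with $L$ leaves, so the lower bound follows from Corollary~\ref{cor:main}.

For the upper bound, we may assume that $G$ is connected and $k=\bw(G)\geq1$. Let $L_0=\{z\},L_1,L_2,\dots$ be the breadth-first layers
from any vertex $z$. We list the vertices layer by layer.

For the analysis, suppress the nodes of degree two in $H$. A cycle becomes a single loop. In all other cases, counting degrees gives
$|E(H)|\leq2\ell+3\gamma-3$. Fix a representation and declare a node of $H'_z$ to be a node of $H$. We still have $|E(H)|\leq2L$.

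Let $X_i$ be the union of the subgraphs representing $L_0\cup\dots\cup L_i$, and let $i\geq1$. The subgraph $X_{i-1}$ is connected and
contains a node of $H$. So, along each subdivided edge, the nodes outside $X_{i-1}$ form one segment, possibly empty. For $v\in L_i$, the
subgraph $H'_v$ is connected and meets $X_{i-1}$. Its intersection with the segment is therefore the union of a prefix and a suffix.

For each edge, choose a vertex of $L_i$ with a longest prefix and one with a longest suffix. The subgraphs of these at most $4L$ vertices
cover all nodes of $X_i$ outside $X_{i-1}$. Hence the chosen vertices dominate $L_{i+1}$. Every degree in $G$ is at most $2k$, so all
layers have size at most $8Lk$. Each edge lies within two consecutive layers, and the width of our layout is at most $16Lk$.
\end{proof}

The lower bound is at least $2$ unless $H$ is a path or a cycle, and the threshold of a cycle is $2$~\cite{DFU11,KS02}. Thus, if
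$\cP\neq\cNP$, paths are the only hosts that admit a constant ratio below $2$. The cycle also shows that the lower bound in
Theorem~\ref{thm:general} is not always exact.

\begin{problem}
Is $\tau(H)\leq\lfloor\ell/2\rfloor+\gamma+1$ for every host $H$?
\end{problem}

\end{document}
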